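\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\title[The Tamagawa ratio via quadratic reciprocity]{The normal law for the Tamagawa ratio of a two-isogeny via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

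\begin{abstract}
Klagsbrun and Lemke Oliver proved that the logarithmic Tamagawa ratio of an elliptic curve over $\Q$ with a point of order two is asymptotically normal, and deduced that the $2$-Selmer groups of these curves have unbounded average size. Their proof and its later generalizations rest on Cassels' duality formula, Tate's algorithm, and a count of minimal models in residue classes. We give a short proof that needs none of the three. Starting from the textbook description of descent by two-isogeny, it uses quadratic reciprocity, the rank--nullity theorem, and the moments of a single sum over a rectangle.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The $2$-Selmer group has average size $3$ among all elliptic curves over $\Q$, by work of Bhargava and Shankar \cite{BS}, and average size $6$ among curves with a marked point, by work of Bhargava and Ho \cite{BH}. Klagsbrun and Lemke Oliver \cite{KLO} discovered that the average is infinite when the marked point has order two. They obtained this from a central limit theorem, and the purpose of this paper is to give a simpler proof of that theorem.

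For integers $A$ and $B$, write $D:=A^2-4B$. When $BD\neq0$, the elliptic curve $E=E_{A,B}:y^2=x^3+Ax^2+Bx$ admits an isogeny $\phi\colon E\to E'$ with kernel $\{O,(0,0)\}$. The Selmer groups of $\phi$ and of its dual $\hat\phi$ are finite $\F_2$-vector spaces (see Section \ref{sec:selmer}). The quotient of their orders is the {\bf Tamagawa ratio}, and its logarithm to base two is
\[
t(A,B):=\dim\Sel_\phi(E/\Q)-\dim\Sel_{\hat\phi}(E'/\Q).
\]
Let $\cE(X)$ consist of the $(A,B)\in\Z^2$ with $|A|\leq X$, $B^2\leq X$ and $BD\neq0$ for which no prime $p$ satisfies both $p^2\mid A$ and $p^4\mid B$.

\begin{theorem}[Klagsbrun--Lemke Oliver]\label{thm:main}
For every real number $z$,
\[
\lim_{X\to\infty}\frac{\#\{(A,B)\in\cE(X):t(A,B)\leq z\sqrt{2\log\log X}\}}{\#\cE(X)}
=\Phi(z):=\frac1{\sqrt{2\pi}}\int_{-\infty}^ze^{-u^2/2}\,du.
\]
\end{theorem}

\begin{remark}
The proof also gives $\#\cE(X)\sim4X^{3/2}/\zeta(6)$. The $O(X)$ pairs with $B=0$ are not explicitly excluded in \cite{KLO}, but they define no elliptic curve and cannot affect the limit.
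\end{remark}

Since $E[2]/E[\phi]$ has order two, the natural map $\Sel_\phi(E/\Q)\to\Sel_2(E/\Q)$ has a kernel of order at most two. Hence $\dim\Sel_2(E/\Q)\geq t(A,B)-1$, and one recovers the application made in \cite{KLO}.

\begin{corollary}
For each fixed $r$, a proportion at least $\frac12-o(1)$ of the pairs in $\cE(X)$ have $\dim\Sel_2(E_{A,B}/\Q)\geq r$. The average of $\#\Sel_2(E_{A,B}/\Q)$ over $\cE(X)$ therefore tends to infinity.
\end{corollary}

The proof in \cite{KLO} has four steps. Cassels' formula \cite{Cassels}, a form of global duality, writes $t(A,B)$ as a sum of local terms. These are converted to Tamagawa numbers and evaluated by Tate's algorithm. A sieve then counts the elements of $\cE(X)$ in residue classes, with a power-saving error that is uniform in the modulus. Finally, mixed moments give a two-dimensional Erd\H{o}s--Kac theorem for $\omega(D)$ and $\omega(B)$, where $\omega$ counts distinct prime factors. Chan, Hanselman and Li \cite{CHL}, Chan and Verzobio \cite{CV}, and Phillips \cite{Phillips} have carried the result to many other families. Their arguments also pass through duality, Tamagawa numbers, and equidistribution of the family in residue classes.

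Our proof exploits the fact that errors of size $o(\sqrt{\log\log X})$ do not matter. We may therefore ignore the places $2$ and $\infty$ and every prime whose square divides $BD$. At the remaining bad primes, Hensel's lemma shows that the local condition is either trivial or the whole group. The two Selmer groups then become kernels of two matrices of Legendre symbols, whose ranks differ by at most one by quadratic reciprocity. This replaces the first two steps. The sieve estimate is not needed either: we prove the limit law on full rectangles, where equidistribution is immediate, and impose minimality after passing to the limit, using the invariance of $t$ under scaling. What remains of the fourth step is a one-dimensional computation.

The individual devices have a long history. Matrices of Legendre symbols go back to R\'edei \cite{Redei} for class groups. They were applied to Selmer groups by Monsky \cite{HB}, and to two-isogenies in twist families by Kane and Klagsbrun \cite{KK}. Weiss and Zou \cite{WZ} describe the Selmer groups of a three-isogeny and its dual by one matrix and its transpose. The local images for a two-isogeny are known at every place (see Goto \cite{Goto}), and we prove the two easy cases that we use. Truncating the primes and comparing moments with an independent model is Billingsley's method \cite[Section 30]{Billingsley}, which \cite{KLO} also follows, and it is applied to a single sum of local terms in \cite[Theorem 5.1]{CV}. M\"obius inversion over scalings is the usual way of counting minimal models. What we add is the observation that these elementary devices, in the order described above, suffice for the whole theorem.

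\section{Selmer groups}\label{sec:selmer}

We first recall the explicit form of the two Selmer groups. Let $a$ and $b$ be integers with $b(a^2-4b)\neq0$. For each place $v$ of $\Q$, the connecting homomorphism of descent by two-isogeny is the map
\[
\delta_v\colon E_{a,b}(\Q_v)\to\Q_v^\times/(\Q_v^\times)^2,\qquad
O\mapsto1,\quad(0,0)\mapsto b,\quad(x,y)\mapsto x\ \text{ if }x\neq0.
\]
Let $W_v(a,b)$ be its image. The target has dimension at most $3$ over $\F_2$, and dimension $2$ when $v$ is an odd prime.

For a finite set $T$ of places, let $\langle T\rangle$ be the subspace of $\Q^\times/(\Q^\times)^2$ spanned by the primes in $T$, together with $-1$ if $\infty\in T$. It has dimension $\#T$. Let $\Sigma$ consist of $\infty$ and the primes dividing $2b(a^2-4b)$, and put
\[
S(a,b):=\{d\in\langle\Sigma\rangle:d\in W_v(a,b)\text{ for all }v\in\Sigma\}.
\]

\begin{theorem}[Descent by two-isogeny]\label{thm:descent}
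If $E=E_{A,B}$, then $E'\cong E_{-2A,D}$ and
\[
\Sel_\phi(E/\Q)\cong S(-2A,D),\qquad\Sel_{\hat\phi}(E'/\Q)\cong S(A,B).
\]
\end{theorem}

\begin{proof}
The statement for $\phi$ is \cite[Proposition X.4.9]{Silverman}, where the condition $d\in W_v$ appears in the equivalent form that the homogeneous space attached to $d$ has a $\Q_v$-point. For $\hat\phi$, apply the same statement to $E_{-2A,D}$, whose quotient $E_{4A,16B}$ is identified with $E_{A,B}$ by $(x,y)\mapsto(x/4,y/8)$.
\end{proof}

\section{Local conditions}\label{sec:local}

We need to know $W_p(a,b)$ only at odd primes that divide $b(a^2-4b)$ exactly once.

\begin{lemma}\label{lem:local}
Let $p$ be an odd prime with $\ord_p\big(b(a^2-4b)\big)=1$.
\begin{enumerate}
\item[(i)] If $p\mid b$, then $W_p(a,b)=\Q_p^\times/(\Q_p^\times)^2$.
\item[(ii)] If $p\mid a^2-4b$, then $W_p(a,b)=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
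As $p$ divides just one of $b$ and $a^2-4b$, it does not divide $a$.

(i) The squares, including $0$, form a nonempty proper subset of $\F_p$, which cannot be stable under translation by $-a$. So there is an integer $u$ for which $u^2-a$ is a nonresidue modulo $p$. The line $y=ux$ meets $E_{a,b}$ at the roots of $x^2+(a-u^2)x+b$. Modulo $p$, this polynomial has the simple root $u^2-a$, so Hensel's lemma gives a $\Q_p$-point whose $x$-coordinate is a nonsquare unit. This unit and $\delta_p(0,0)=b$, which has valuation one, generate $\Q_p^\times/(\Q_p^\times)^2$.

(ii) Write the curve as $y^2=xf(x)$, where $f(x)=(x+a/2)^2-(a^2-4b)/4$. If $x+a/2\in p\Z_p$, then $xf(x)$ has valuation one, so $x$ is not the coordinate of a $\Q_p$-point. For every other $x\in\Q_p$, the value $f(x)$ lies in $(x+a/2)^2(1+p\Z_p)$ and is thus a nonzero square. Hence $b=f(0)$ is a square, and so is $x=y^2/f(x)$ at every affine point with $x\neq0$.
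\end{proof}

\section{Tamagawa ratios}\label{sec:ratio}

The following estimate takes the place of Cassels' formula.

\begin{proposition}\label{prop:ratio}
For all integers $A,B$ with $BD\neq0$, we have
\[
t(A,B)=\omega(D)-\omega(B)+O\big(1+\#\{p>2:p^2\mid BD\}\big),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Since $(-2A)^2-4D=16B$, both groups in Theorem \ref{thm:descent} are defined using the same set $\Sigma$. Partition it as $P\cup Q\cup R$, where
\[
R:=\{2,\infty\}\cup\{p>2:p^2\mid BD\}
\]
and where $P$ and $Q$ consist of the remaining primes dividing $D$ and $B$, respectively. Define matrices $M$ and $M'$ over $\F_2$, both indexed by $P\times Q$, by
\[
(-1)^{M_{pq}}=\legendre pq,\qquad(-1)^{M'_{pq}}=\legendre qp.
\]

Consider $S:=S(-2A,D)$. By Lemma \ref{lem:local}, the primes of $P$ impose no condition on a class $d$, while each $q\in Q$ requires $d$ to be a square in $\Q_q$. In particular $S\subseteq\langle P\cup R\rangle$, so $S\cap\langle P\rangle$ has codimension at most $\#R$ in $S$. On the other hand, the conditions at $Q$ cut out of $\langle P\rangle$ the left kernel of $M$, and the conditions at $R$ cut out of this kernel the subspace $S\cap\langle P\rangle$, with codimension at most $3\#R$. Therefore
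\[
\dim S(-2A,D)=\#P-\rank M+O(\#R).
\]
For $S(A,B)$ the roles of $P$ and $Q$ are exchanged, and the right kernel of $M'$ appears instead:
\[
\dim S(A,B)=\#Q-\rank M'+O(\#R).
\]
By quadratic reciprocity, $M-M'$ has entries $\frac{p-1}2\cdot\frac{q-1}2$, so it has rank at most one. Thus $|\rank M-\rank M'|\leq1$, and subtracting gives
\[
t(A,B)=\#P-\#Q+O(\#R)=\omega(D)-\omega(B)+O(\#R).\qedhere
\]
\end{proof}

\section{The limiting distribution}\label{sec:distribution}

Put $\sigma:=\sqrt{2\log\log X}$. We first disregard minimality and work in the rectangles
\[
\cB_n(X):=\{(A,B)\in\Z^2:|A|\leq X/n^2,\ |B|\leq X^{1/2}/n^4,\ BD\neq0\},\qquad n\geq1.
\]
The condition $BD\neq0$ removes at most two values of $B$ for each $A$, so $\#\cB_n(X)\sim4X^{3/2}/n^6$ for fixed $n$.

\begin{proposition}\label{prop:box}
Fix $n$, and choose $(A,B)$ uniformly from $\cB_n(X)$. As $X\to\infty$, the variable $t(A,B)/\sigma$ converges in distribution to a standard normal variable.
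\end{proposition}

\begin{proof}
Implied constants may depend on $n$. Write $\EE$ for the average over $\cB_n(X)$, and $\EE^*$ for the average of a periodic function on $\Z^2$ over a full period. If $|f|\leq1$ and $f$ depends only on $(A,B)$ modulo $m$, then
\begin{equation}\label{eq:periodic}
\EE f=\EE^*f+O(mX^{-1/2}),
\end{equation}
because $\cB_n(X)$ differs by $O(mX)$ points from a disjoint union of $m\times m$ squares.

Let $Y:=X^{1/\sqrt\sigma}$, so that $Y=X^{o(1)}$ and $\log\log Y\sim\sigma^2/2$, and set
\[
\xi_p:=\mathbf 1_{p\mid D}-\mathbf 1_{p\mid B},\qquad
g:=\sum_{2<p\leq Y}\xi_p,\qquad
h:=\sum_{2<p\leq Y}\mathbf 1_{p^2\mid BD}.
\]
For large $X$ we have $0<|BD|\leq X^3$, so at most $3\sqrt\sigma$ primes larger than $Y$ divide $BD$. Proposition \ref{prop:ratio} therefore gives $t=g+O(\sqrt\sigma+h)$. If $p$ is odd and $p^2\mid BD$, then $p^2\mid B$, or $p^2\mid D$, or $p$ divides both $A$ and $B$. Each of these conditions has density $p^{-2}$, so \eqref{eq:periodic} yields
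\[
\EE h\leq\sum_p3p^{-2}+O(Y^3X^{-1/2})=O(1).
\]
Thus $\EE|t-g|/\sigma\to0$, and it suffices to prove the proposition with $g$ in place of $t$.

By the method of moments \cite[Theorem 30.2]{Billingsley}, we need only show that, for each fixed $k\geq1$, $\EE(g/\sigma)^k$ tends to the $k$th moment of the standard normal law. Now $g^k$ is a sum of at most $Y^k$ products $\xi_{p_1}\cdots\xi_{p_k}$, each of period at most $Y^k$. So \eqref{eq:periodic} gives
\begin{equation}\label{eq:moments}
\EE g^k=\EE^*g^k+O(Y^{2k}X^{-1/2})=\EE^*g^k+o(1).
\end{equation}
Under $\EE^*$ the $\xi_p$ are independent, by the Chinese remainder theorem. Modulo $p$, we have $\xi_p=1$ exactly when $4B\equiv A^2\not\equiv0$, and $\xi_p=-1$ exactly when $B\equiv0\not\equiv A$. Both events have probability $\rho_p:=(p-1)/p^2$, and Mertens' estimate gives $\sum_{2<p\leq Y}\rho_p=\log\log Y+O(1)\sim\sigma^2/2$. Hence, uniformly for complex $|s|\leq1$,
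\[
\EE^*e^{sg/\sigma}
=\prod_{2<p\leq Y}\Big(1+2\rho_p\big(\cosh(s/\sigma)-1\big)\Big)
=\exp\bigg(\Big(\frac{s^2}{\sigma^2}+O(\sigma^{-4})\Big)\sum_{2<p\leq Y}\rho_p\bigg)
\to e^{s^2/2}.
\]
By Cauchy's integral formula, the derivatives at $s=0$ converge as well. That is, $\EE^*(g/\sigma)^k$ tends to the $k$th standard normal moment, and by \eqref{eq:moments} so does $\EE(g/\sigma)^k$.
\end{proof}

It remains to restore the minimality condition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $(A,B)\mapsto(n^2A,n^4B)$ is a bijection from $\cB_n(X)$ onto the set of pairs in $\cB_1(X)$ whose entries are divisible by $n^2$ and $n^4$, respectively. It preserves $t$, because $(x,y)\mapsto(n^2x,n^3y)$ is an isomorphism $E_{A,B}\to E_{n^2A,n^4B}$ fixing $(0,0)$. By inclusion--exclusion,
\[
\frac{\#\{(A,B)\in\cE(X):t(A,B)\leq z\sigma\}}{4X^{3/2}}
=\sum_{n\geq1}\mu(n)\,\frac{\#\{(A,B)\in\cB_n(X):t(A,B)\leq z\sigma\}}{4X^{3/2}}.
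\]
The $n$th term tends to $\mu(n)\Phi(z)/n^6$ by Proposition \ref{prop:box}. Since $B\neq0$, we have $\#\cB_n(X)\leq3X\cdot2X^{1/2}/n^4$ for all $n,X\geq1$, so this term is at most $2/n^4$ in absolute value. By dominated convergence, the sum tends to $\Phi(z)/\zeta(6)$. The same argument without the condition on $t$ shows that $\#\cE(X)/(4X^{3/2})\to1/\zeta(6)$. Dividing the first limit by the second proves the theorem.
\end{proof}

\end{document}
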